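# One separable C\*-algebra tests exactness and nuclearity through quasi-standardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** McConnell proved that a quasi-standard C\*-algebra $B$ is exact if and only if $A\otimes B$ is quasi-standard for every quasi-standard $A$. We show that a single separable unital $A$, independent of $B$, suffices. Its primitive ideal space can be any prescribed infinite compact metrizable space. For non-exact $B$, both defining conditions of quasi-standardness fail in $A\otimes B$. The same algebra tests nuclearity through the maximal tensor product. We also determine exactly which compact Hausdorff spaces can carry a test for exactness. The main ingredient is a single short exact sequence of separable C\*-algebras that detects exactness.

## 1. Introduction

We write $\otimes$ for the minimal tensor product. Ideals are closed and two-sided, and $B$ always denotes a nonzero C\*-algebra.

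The space $\operatorname{Glimm}(A)$ is the complete regularisation of $\operatorname{Prim}(A)$. Its points are the classes of primitive ideals that continuous functions do not separate. Each class is identified with the intersection of its members, called a *Glimm ideal*. An ideal $I$ is *primal* if, whenever ideals satisfy $J_1\cdots J_m=0$, some $J_k$ lies in $I$. The algebra $A$ is *quasi-standard* [AS] if

* **(Q1)** $G\mapsto\|a+G\|$ is continuous on $\operatorname{Glimm}(A)$ for every $a\in A$, and
* **(Q2)** every Glimm ideal is primal.

Prime algebras and algebras with Hausdorff primitive ideal space are quasi-standard.

### Previous results

Kirchberg [K1] showed that $B$ is exact if and only if tensoring with $B$ preserves the nonseparable extension of $\prod M_n/\bigoplus M_n$ by $\bigoplus M_n$. Kirchberg and Wassermann [KW, Theorem 4.5] characterised exactness using all separable continuous fields over $\hat{\mathbb N}=\mathbb N\cup\{\infty\}$. It follows from Kaniuth's results [Kan] that, for exact $B$, the algebra $A\otimes B$ is quasi-standard if and only if $A$ and $B$ are.

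McConnell [M1, Proposition 6.2 and Theorem 6.6] constructed, for each non-exact $B$, a separable unital $A$ with $\operatorname{Prim}(A)=\hat{\mathbb N}$ such that (Q1) fails for $A\otimes B$. His algebra depends on $B$, and he left undecided whether (Q2) fails [M1, Example 6.5]. For unital, quasi-standard, non-nuclear $B$, he constructed a nonseparable quasi-standard $A$, again depending on $B$, such that (Q1) fails for $A\otimes_{\max}B$ [M1, Theorem 6.9].

A single separable detector is known for nuclearity. By Kavruk [Kav, Theorem 0.3] (see also Harris [H, §4]), there is a separable unital C\*-algebra $E$ such that

$$E\otimes_{\max}B=E\otimes B\quad\Longrightarrow\quad B\text{ is nuclear}.\tag{1.1}$$

It is the universal C\*-algebra of a four-dimensional operator system. The result is stated there for unital $B$; the general case follows from the split extension given by unitisation. I know of no earlier separable detector for exactness.

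### New results

**Theorem 1.** *There are a separable unital C\*-algebra $D$ and an ideal $J\subset D$ such that an arbitrary C\*-algebra $B$ is exact if and only if the sequence*
$$0\to J\otimes B\to D\otimes B\to (D/J)\otimes B\to0$$
*is exact.*

The usual witnesses of non-exactness are duals of finite-dimensional subspaces of $B$. Finite-dimensional operator spaces are nonseparable in the completely bounded distance [JP], so one cannot simply choose a countable dense family of witnesses. We instead iterate a countable family of tests.

A compact Hausdorff space is *basically disconnected* if every cozero set has open closure. It is an *F-space* if disjoint cozero sets have disjoint closures. Basically disconnected spaces are F-spaces. An infinite compact metrizable space is never an F-space: surround the terms of a nontrivial convergent sequence by disjoint balls, and take the unions of the odd and of the even balls.

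**Theorem 2.** *For every nonempty compact Hausdorff space $X$ there is a unital C\*-algebra $T_X$ with $\operatorname{Prim}(T_X)\cong X$, separable when $X$ is metrizable, such that the following hold for every C\*-algebra $B$.*

* *(a) If $X$ is not basically disconnected and $B$ is not exact, then $T_X\otimes B$ fails (Q1). It is also discontinuous as a $C(X)$-algebra.*
* *(b) If $X$ is not an F-space and $B$ is not exact, then $T_X\otimes B$ fails (Q2).*
* *(c) If $B$ is not nuclear, then $T_X\otimes_{\max}B$ fails (Q2).*

Combining this with Kaniuth's theorem gives the following.

**Corollary.** *Let $X$ be an infinite compact metrizable space. The separable algebra $T_X$ satisfies, for every $B$,*
$$\begin{aligned}T_X\otimes B\text{ is quasi-standard}&\iff B\text{ is quasi-standard and exact},\\ T_X\otimes_{\max} B\text{ is quasi-standard}&\iff B\text{ is quasi-standard and nuclear}.\end{aligned}$$
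*The second equivalence also holds for the simple separable algebra $T_{\{\mathrm{pt}\}}$.*

No unitality or separability is assumed of $B$.

The last theorem treats the remaining base spaces. Call a quasi-standard $B$ *cb-continuous* if, for all $b_1,\dots,b_d\in B$, the functions
$$H\mapsto\Big\|\sum_i c_i\otimes(b_i+H)\Big\|\qquad(k\ge1,\ c_i\in M_k,\ \|c_i\|\le1)$$
are equicontinuous on $\operatorname{Glimm}(B)$. Prime algebras are cb-continuous, because their Glimm space is a point.

**Theorem 3.** *Let $A$ and $B$ be quasi-standard, with $X=\operatorname{Glimm}(A)$ compact.*

* *(a) If $X$ is basically disconnected and $B$ is cb-continuous, then $A\otimes B$ is quasi-standard.*
* *(b) If $X$ is an F-space and $B$ is prime, then $A\otimes B$ satisfies (Q2).*
* *(c) For each infinite basically disconnected $X$ there is a unital $A_X$ with $\operatorname{Prim}(A_X)\cong X$, independent of $B$, such that $A_X\otimes B$ is quasi-standard only if $B$ is cb-continuous.*

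The algebra $\mathcal B(\ell^2)$ is prime and not exact, so the hypotheses on $X$ in Theorem 2(a) and (b) are necessary.

Theorems 2 and 3 also determine, for each infinite compact $X$, the quasi-standard $B$ that preserve quasi-standardness of all algebras with Glimm space $X$. They are the cb-continuous ones if $X$ is basically disconnected, and the exact ones otherwise. Theorem 3(a) extends McConnell's results on tensor products with von Neumann algebras [M1, §4].

## 2. Countably many tests for exactness

For $d$-tuples $a,b$ of elements of C\*-algebras, put $a\boxtimes b=\sum_i a_i\otimes b_i$. A *matrix tuple* is a tuple in some $M_k$. It is *rational* if all its matrix entries lie in $\mathbb Q(i)$. Write
$$b\preceq x\quad\text{if}\quad\|c\boxtimes b\|\le\|c\boxtimes x\|\text{ for every matrix tuple }c.$$
This says that $x_i\mapsto b_i$ defines a complete contraction. Minimal norms are suprema over finite-dimensional compressions. Hence the inequality then holds for all tuples $c$, and
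$$\|a\boxtimes b\|=\sup\{\|a\boxtimes c\|:\ c\text{ a matrix tuple},\ c\preceq b\}.\tag{2.1}$$
If $b$ is linearly independent, slice maps give a constant $\kappa_b$ such that
$$\sum_i\|c_i\|\le\kappa_b\|c\boxtimes b\|\quad\text{for all tuples }c.\tag{2.2}$$

We use the standard local criterion for exactness [Pis, Chapter 17]: $B$ is exact if, for every linearly independent tuple $b$ in $B$ and every $\varepsilon>0$, there is a matrix tuple $x$ with $b\preceq x\preceq(1+\varepsilon)b$.

The next lemma is closely related to Kirchberg's work on inductive limits of matrix algebras under completely positive maps [K2]. We give a direct proof using the dual map of Accardi–Cecchini and Petz [AC, Pe]. Superscripts on tuples are indices.

**Lemma 2.1.** *Let $b$ be linearly independent. Let $x^1\succeq x^2\succeq\cdots$ be matrix tuples such that $\lim_m\|c\boxtimes x^m\|=\|c\boxtimes b\|$ for every matrix tuple $c$. Then for every $\varepsilon>0$ there is $m$ with $x^m\preceq(1+\varepsilon)b$.*

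*Proof.* Replace $x_i^m$ by $e_{12}\otimes x_i^m$, which changes none of the norms involved. Say that $x^m$ now lies in $M_{k_m}^d$. By Paulsen's off-diagonal lemma [Pa, Lemma 8.1] and Arveson's extension theorem, there are unital completely positive maps $\phi_m:M_{k_m}\to M_{k_{m+1}}$ with $\phi_m(x^m_i)=x_i^{m+1}$.

Give $M_{k_m}^d$ the norm $\max_i\|y_i\|$, and put
$$W_m=\{y\in M_{k_m}^d:y\preceq b\}.$$
These sets are closed and convex, and $\phi_m(W_m)\subset W_{m+1}$. By (2.2), $x^m\preceq(1+\kappa_b\operatorname{dist}(x^m,W_m))\,b$. It therefore suffices to derive a contradiction from the assumption that $\operatorname{dist}(x^m,W_m)\ge\delta>0$ for all $m$.

*Step 1: compatible separating functionals.* Let $Z_m$ consist of the tuples $(\rho,f_1,\dots,f_d)$ of functionals on $M_{k_m}$ such that $\rho$ is a state, the real and imaginary parts of each $f_i$ lie between $-2\rho$ and $2\rho$, and
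$$\operatorname{Re}\sum_i f_i(x_i^m-y_i)\ge\delta\qquad(y\in W_m).\tag{2.3}$$

The set $Z_m$ is compact. It is also nonempty. Indeed, Hahn–Banach gives $f_i$ satisfying (2.3) with $\sum\|f_i\|\le1$, and the positive functional $\sum_i(|\operatorname{Re}f_i|+|\operatorname{Im}f_i|)$ has norm at most $2$.

Composition with $\phi_m$ maps $Z_{m+1}$ continuously into $Z_m$, so the inverse limit is nonempty. Fix a point $(\rho_m,f^m_1,\dots,f^m_d)_m$ of it. In particular, $\rho_m=\rho_{m+1}\circ\phi_m$.

*Step 2: Hilbert seminorms.* Identify functionals with their densities for the trace, and put
$$\langle u,v\rangle_m=\operatorname{Tr}(u^*\rho_m^{1/2}v\rho_m^{1/2}).$$
This form is positive semidefinite, and its seminorm satisfies $\|u\|_m\le\|u\|$. A hermitian functional between $-2\rho_m$ and $2\rho_m$ has density $\rho_m^{1/2}v\rho_m^{1/2}$ with $v=v^*$ and $\|v\|\le2$. By Cauchy–Schwarz,
$$|f_i^m(u)|\le4\|u\|_m.\tag{2.4}$$

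For $n>m$, let $\phi=\phi_{n-1}\circ\cdots\circ\phi_m$ and let $\phi_*$ be its adjoint for the traces. Define $R=R_{m,n}:M_{k_n}\to M_{k_m}$ by
$$R(v)=\rho_m^{-1/2}\,\phi_*(\rho_n^{1/2}v\rho_n^{1/2})\,\rho_m^{-1/2},$$
with inverses taken on the support. Since $\phi_*(\rho_n)=\rho_m$, the map $R$ is a completely positive contraction.

For $0\le v\le1$, the middle factor lies between $0$ and $\rho_m$. By linearity, it is supported on the support of $\rho_m$ for every $v$. Consequently
$$\langle u,Rv\rangle_m=\langle\phi u,v\rangle_n .$$
Thus $\phi$ and $R$ induce mutually adjoint operators between the associated finite-dimensional Hilbert spaces. The positive operator $R\phi$ satisfies $\|(R\phi)^ju\|_m\le\|u\|$ for all $j$, so its eigenvalues are at most $1$. Hence $\phi$ and $R$ are contractions for these seminorms.

*Step 3: the contradiction.* By Step 2, $\|x_i^m\|_m$ decreases to a limit $\ell_i$. Moreover,
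$$\|x_i^m-R_{m,n}x_i^n\|_m^2=\|x_i^m\|_m^2-2\|x_i^n\|_n^2+\|R_{m,n}x_i^n\|_m^2\le\|x_i^m\|_m^2-\ell_i^2.$$
Fix $m$, and let $y$ be a cluster point of the bounded sequence $(R_{m,n}x^n)_{n>m}$. For every matrix tuple $c$,
$$\|c\boxtimes y\|\le\lim_n\|c\boxtimes x^n\|=\|c\boxtimes b\|.$$
So $y\in W_m$. Now (2.3) and (2.4) give
$$\delta\le4\sum_i\big(\|x_i^m\|_m^2-\ell_i^2\big)^{1/2}.$$
The right side tends to $0$ as $m\to\infty$, a contradiction. ∎

For a bounded sequence $a=(a^n)_{n\ge1}$ of $d$-tuples in $\mathcal B(\ell^2)$, let $a^\infty$ be the tuple it defines in $\ell^\infty(\mathcal B(\ell^2))/c_0(\mathcal B(\ell^2))$.

**Proposition 2.2.** *There is a countable family $\mathcal S$ of such sequences, each satisfying $a^1\succeq a^2\succeq\cdots$, with the following property. For every non-exact $B$ there are $a\in\mathcal S$, a tuple $b$ in $B$ and $\beta>1$ such that*
$$\|a^\infty\boxtimes b\|\le1,\qquad\|a^n\boxtimes b\|>\beta\quad\text{for all }n\in\mathbb N.\tag{2.5}$$

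*Proof. Construction.* The family is indexed by the pairs $(x,c)$ of rational matrix tuples of equal length, with $x$ linearly independent. For such a pair let
$$K=\{y\text{ a matrix tuple}:\ y\preceq x,\ \|c\boxtimes y\|\le1\}.$$
This set is closed under direct sums. In each matrix size it is convex and, by (2.2), a neighbourhood of $0$. Its rational points are therefore dense in it.

Enumerate these rational points, starting with a small positive multiple of $x$. Let $y^n$ be the direct sum of the first $n$ of them. Each $y^n$ is rational, is linearly independent, and lies in $K$.

Let $a^n$ be the direct sum of all rational matrix tuples $e$ with $\|e\boxtimes y^n\|\le1$, and identify the space it acts on with $\ell^2$. By (2.2) for $y^1$, the sequence $(a^n)$ is bounded. Its sets of summands decrease, so $a^n\succeq a^{n+1}$.

For any tuple $b$ and any $t>0$, density and homogeneity give
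$$\|a^n\boxtimes b\|\le t\quad\Longrightarrow\quad b\preceq ty^n.\tag{2.6}$$
If $y\in K$ is rational, then $\|a^n\boxtimes y\|\le1$ for all large $n$. Since $y$ is a matrix tuple,
$$\|a^\infty\boxtimes y\|=\limsup_n\|a^n\boxtimes y\|\le1.$$
By density this holds for every $y\in K$. Hence, by (2.1),
$$b\preceq x\ \text{ and }\ \|c\boxtimes b\|\le1\quad\Longrightarrow\quad\|a^\infty\boxtimes b\|\le1.\tag{2.7}$$

*Iteration.* Suppose that $B$ admits no $a,b,\beta$ as in (2.5). We show that $B$ is exact. Fix a linearly independent tuple $b$ in $B$. By (2.6) and (2.7), the following holds.

> $(*)$ Let $(x,c)$ be a pair as above with $b\preceq x$ and $\|c\boxtimes b\|\le1$, and let $t>1$. Then there is a rational linearly independent $y$ with $y\preceq x$, $\|c\boxtimes y\|\le1$ and $b\preceq ty$.

List the rational tuples $c$ with $\|c\boxtimes b\|\le1$ as $c^1,c^2,\dots$, each occurring infinitely often. Put $t_m=1+2^{-m}$ and $r_m=\prod_{j\ge m}t_j$, so that $r_m\to1$.

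Let $v^1$ be an integer multiple of $(e_{11},\dots,e_{dd})$ large enough that $b\preceq v^1$. Given a rational linearly independent $v^m\succeq b$, apply $(*)$ to $(v^m,c^m)$ and $t_m$, and set $v^{m+1}=t_my$. The tuples $x^m=r_mv^m$ then satisfy
$$b\preceq x^{m+1}\preceq x^m,\qquad\|c^m\boxtimes x^{m+1}\|\le r_m.$$

In each matrix size, the norm $c\mapsto\lim_m\|c\boxtimes x^m\|$ dominates the norm $c\mapsto\|c\boxtimes b\|$. It is at most $1$ on the rational points of the unit ball of the latter. The two norms are therefore equal. Lemma 2.1 and the local criterion show that $B$ is exact. ∎

**Proof of Theorem 1.** Let $D\subset\ell^\infty(\mathcal B(\ell^2))$ be the unital C\*-algebra generated by the countably many sequences $(a_i^n)_n$ with $a\in\mathcal S$. Let $J=D\cap c_0(\mathcal B(\ell^2))$.

Suppose that $B$ is not exact, and take $a,b,\beta$ as in (2.5). The coordinates of any element of $J\otimes B$ tend to $0$ in norm. So $a\boxtimes b\in D\otimes B$ has distance at least $\beta$ from $J\otimes B$. Its image in $(D/J)\otimes B$ has norm at most $1$. Thus the map $(D\otimes B)/(J\otimes B)\to(D/J)\otimes B$ is not injective.

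The other implication is the definition of exactness. ∎

## 3. The test algebra

### A field over an interval

Let $\mathcal P$ be the free unital \*-algebra with one generator for each coordinate of each $a\in\mathcal S$. For $q\in\mathcal P$, $n\in\hat{\mathbb N}$ and $s\in[0,1]$, let $q(n,s)$ be the value of $q$ at the elements $sa_i^n$.

By a diagonal argument, pass to one subsequence of the indices $n$ along which $\|q(n,1)\|$ converges for every $q$. Redefine the tuples $a^\infty$ accordingly. Proposition 2.2 remains valid, because each new $a^\infty$ is a homomorphic image of the old one. For fixed $q$, the functions $s\mapsto\|q(n,s)\|$ are uniformly Lipschitz. Therefore
$$\|q(n,s)\|\to\|q(\infty,s)\|\quad\text{uniformly in }s.\tag{3.1}$$

For $0<t\le1$, put $h_n(t)=\max\{0,\min\{1,2-|n-1/t|\}\}$. Define C\*-seminorms on $\mathcal P$, indexed by $t\in\mathbb I=[-1,1]$, by
$$p_t(q)=\begin{cases}\sup\{\|q(n,s)\|:n\in\mathbb N,\ 0\le s\le h_n(t)\},&t>0,\\ \sup\{\|q(\infty,s)\|:0\le s\le1\},&t\le0.\end{cases}$$

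The number $\|q(n,0)\|$ does not depend on $n$. The family $(h_n)$ is locally finite, $h_n(t)=0$ for $n\le1/t-2$, and $h_{\lfloor1/t\rfloor}(t)=1$. Together with (3.1), these facts show that $t\mapsto p_t(q)$ is continuous on $\mathbb I$.

The separated completions of $(\mathcal P,p_t)$ are thus the fibres of a separable unital continuous $C(\mathbb I)$-algebra $F^+$. Let $F^-$ be its reflection under $t\mapsto-t$. Each $a\in\mathcal S$ gives tuples of sections $a^\pm$ of $F^\pm$. Since the $a^n$ decrease, for every tuple $b$ in any C\*-algebra we have
$$\begin{aligned}\|a^\pm(t)\boxtimes b\|&=\|a^\infty\boxtimes b\|&&\text{if }\pm t\le0,\\ \|a^\pm(t)\boxtimes b\|&\ge\|a^n\boxtimes b\|&&\text{if }\pm t>0\text{ and }n\ge1/|t|.\end{aligned}\tag{3.2}$$

With $E$ as in (1.1), put
$$F=F^+\oplus F^-\oplus C(\mathbb I,E)\oplus C(\mathbb I,E).$$

### Making the fibres simple

Embedding a field into one with simple fibres is an idea of Blanchard [B2], also used in [M1]. We need a Toeplitz version, whose relations will be used for the maximal tensor product.

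The algebra $F$ is a separable unital continuous field with nonzero fibres. By Blanchard's theorem [B1, §3] (see also [B2]), there is a unital positive $C(\mathbb I)$-linear map $\varphi:F\to C(\mathbb I)$ inducing a faithful state $\varphi_t$ on each fibre $F_t$.

Let $T$ be the universal unital C\*-algebra generated by a unital homomorphic image of $F$ and by isometries $s_1,s_2,\dots$ that commute with $C(\mathbb I)$ and satisfy
$$s_j^*us_k=\delta_{jk}\varphi(u)\qquad(u\in F).\tag{3.3}$$
It is a separable $C(\mathbb I)$-algebra. Its fibre $T_t$ is universal for the same relations with $(F_t,\varphi_t)$ in place of $(F,\varphi)$.

Let $\mathcal H_t$ be the countably infinite multiple of the GNS space of $\varphi_t$, with cyclic vector $\xi_j$ in the $j$th copy. The formula $u\xi_j\otimes v\mapsto us_jv$ identifies representations of these relations with Toeplitz representations of the correspondence $\mathcal H_t\otimes_{\mathbb C}F_t$. By Pimsner's universal property [Pim, Theorem 3.4], $T_t$ is the Toeplitz algebra of this correspondence. In particular $F_t\subset T_t$, and compression to degree zero in the Fock module is a conditional expectation $T_t\to F_t$.

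The representation of the separable unital algebra $F_t$ on $\mathcal H_t$ is faithful, and its range contains no nonzero compact operator. Under these hypotheses, Kumjian's theorem [Ku, Proposition 2.1 and Theorem 2.8] says that $T_t$ is simple.

### Pulling back to $X$

Choose a continuous $f:X\to\mathbb I$ as follows, writing $U_\pm=\{x:\pm f(x)>0\}$.

* If $X$ is not an F-space, arrange that $\overline{U_+}\cap\overline{U_-}\ne\emptyset$. Then $\overline{U_+}$ is not open, since it is disjoint from $U_-$.
* If $X$ is an F-space but is not basically disconnected, arrange that $\overline{U_+}$ is not open.
* Otherwise take $f=0$.

Let $T_X=f^*T$ be the pullback. It is the unital $C(X)$-algebra with fibres $T_{f(x)}$, generated by $C(X)$ and the image of $T$. It is separable if $X$ is metrizable.

Its fibres are nonzero and simple, so the base map $\operatorname{Prim}(T_X)\to X$ is a continuous bijection. The domain is compact and $X$ is Hausdorff, so this map is a homeomorphism. In particular, $T_X$ is quasi-standard.

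## 4. Proof of Theorem 2

In any C\*-algebra, the set $\{G:\|z+G\|\ge\eta\}$ of Glimm ideals is compact for $\eta>0$. Indeed, it is the image of the corresponding compact set of primitive ideals. Norm functions on Glimm spaces are therefore upper semicontinuous.

Let $A$ be quasi-standard, with Glimm ideals $I_x$ for $x\in X$. Let $B$ be arbitrary, with Glimm ideals $H_y$ for $y\in Y$. By [M2, Proposition 1.9 and Theorem 4.8], the map
$$(x,y)\mapsto G_{x,y}=I_x\otimes B+A\otimes H_y$$
is a homeomorphism of $X\times Y$ onto $\operatorname{Glimm}(A\otimes B)$.

For $z\in A\otimes B$, put $N_z(x,y)=\|z+G_{x,y}\|$. Let $n_z(x,y)$ be the norm of the image of $z$ in $(A/I_x)\otimes(B/H_y)$. Then $n_z\le N_z$.

### Parts (a) and (b)

Take $A=T_X$, and let $B$ be non-exact. Choose $a,b,\beta$ as in (2.5). Define elements of $T_X\otimes B$ by
$$z_\pm=a^\pm\boxtimes b,\qquad w_\pm=(z_\pm^*z_\pm-1)_+.$$
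The evaluation maps $T_X\otimes B\to T_{f(x)}\otimes B$ are jointly faithful. By (2.5) and (3.2),
$$w_\pm(x)=0\qquad(x\notin U_\pm).\tag{4.1}$$

The quotient maps $B\to B/H_y$ are also jointly faithful. So there are $y_n\in Y$ with $\|a^n\boxtimes b(y_n)\|>\beta$, where $b(y)$ is the image of $b$ in $B/H_y$. As $(a^n)$ is bounded, the numbers $\max_i\|b_i(y_n)\|$ are bounded away from $0$. Hence $(y_n)$ lies in a compact set and has a cluster point $y_0$.

For $x\in U_\pm$, (3.2) gives $N_{z_\pm}(x,y_n)>\beta$ for all large $n$. By upper semicontinuity, $N_{z_\pm}\ge\beta$ on $\overline{U_\pm}\times\{y_0\}$. Thus
$$N_{w_\pm}(x,y_0)\ge\beta^2-1\qquad(x\in\overline{U_\pm}).\tag{4.2}$$

If $x\notin\overline{U_+}$, choose $g\in C(X)$ with $g(x)=0$ and $g=1$ on $U_+$. By (4.1), $w_+=gw_+\in I_x\otimes B$. So both functions
$$x\mapsto N_{w_+}(x,y_0),\qquad x\mapsto\|w_++I_x\otimes B\|$$
vanish off $\overline{U_+}$ and are at least $\beta^2-1$ on it. If $X$ is not basically disconnected, then $\overline{U_+}$ is not open, and both functions are discontinuous. This proves (a).

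By (4.1), the ideals generated by $w_+$ and $w_-$ have product zero. If $X$ is not an F-space, choose $x_0\in\overline{U_+}\cap\overline{U_-}$. By (4.2), the Glimm ideal $G_{x_0,y_0}$ contains neither of these ideals. This proves (b).

### Part (c)

Let $B$ be non-nuclear. By (1.1), the ideal
$$L=\ker(E\otimes_{\max}B\to E\otimes B)$$
is nonzero. Let $\iota_1,\iota_2$ embed $E$ as constant functions in the last two summands of $F$. We use the same names for the induced maps into $T_X$ and its fibres. Put
$$L_k=\overline{\operatorname{span}}\ C(X)\,(\iota_k\otimes\mathrm{id})(L)\subset T_X\otimes_{\max}B\qquad(k=1,2).$$
Each $L_k$ is self-adjoint and is stable under the multipliers coming from $F$, $C(X)$ and $B$. Also $L_1L_2=0$.

*Step 1: the ideals generated by $L_1$ and $L_2$ have product zero.* Let $z\in E\otimes_{\max}B$. By (3.3), $s_j^*(\iota_k\otimes\mathrm{id})(z)s_j$ is the image of
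$$(\varphi\iota_k\otimes\mathrm{id})(z)\in C(\mathbb I)\otimes_{\max}B=C(\mathbb I)\otimes B.$$
This expression is continuous for the minimal norm, so it vanishes on $L$. Applying it to $z^*z$ with $z\in L$ gives $L_ks_j=0$. Taking adjoints gives $s_j^*L_k=0$.

By (3.3), $T_X$ is densely spanned by words
$$w=g\,(u_1s_{j_1})\cdots(u_ms_{j_m})\,u\,(s_{l_1}^*v_1)\cdots(s_{l_n}^*v_n),$$
where $g\in C(X)$, $u,u_i,v_i\in F$ and $m,n\ge0$. If $m>0$, then $L_1w=0$. If $n>0$, then $wL_2=0$. If $m=n=0$, then $L_1wL_2\subset L_1L_2=0$. This proves Step 1.

*Step 2: some Glimm ideal contains neither $L_1$ nor $L_2$.* Fix a fibre $S=T_{f(x)}$. The conditional expectation onto $F_{f(x)}$ gives each $\iota_k:E\to S$ a unital completely positive left inverse. Both maps $E\otimes_{\max}B\to S\otimes_{\max}B$ are therefore injective.

Choose a pure state $\omega$ of $E\otimes_{\max}B$ that does not vanish on $L$. Extend it along the two embeddings to pure states of $S\otimes_{\max}B$. Let $\pi_1,\pi_2$ be their GNS representations, with kernels $P_1,P_2$. Then $P_k$ does not contain the image of $L_k$.

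Put $K_k=\{b\in B:1\otimes b\in P_k\}$. If $b\in K_k$, then $\iota_k(1)\otimes b\in P_k$, so $\omega(1\otimes b)=0$. Since $b\mapsto\omega(1\otimes b)$ is a state of $B$, the ideal $K=K_1+K_2$ is proper.

The restrictions of the irreducible representation $\pi_k$ to $S$ and $B$ generate commuting factors. The restriction to $S$ is faithful because $S$ is simple. The product map is injective on the algebraic tensor product of a factor and its commutant. So $\pi_k$ induces a C\*-norm on the algebraic tensor product of $S$ and $B/K_k$, and this norm dominates the minimal one (see [Ta, §IV.4] for both facts). It follows that
$$P_1,P_2\subset\ker\big(S\otimes_{\max}B\to S\otimes(B/K)\big).$$

This kernel is proper, so some primitive ideal contains both $P_1$ and $P_2$. That ideal lies in the closure of $\{P_1\}$ and in the closure of $\{P_2\}$. Hence continuous functions do not separate the preimages of $P_1$ and $P_2$ in $\operatorname{Prim}(T_X\otimes_{\max}B)$.

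Their common Glimm ideal contains neither $L_1$ nor $L_2$. By Step 1, it is not primal. ∎

## 5. Proof of Theorem 3

We keep the notation $N_z,n_z$, now with both $A$ and $B$ quasi-standard. The function $n_z$ is lower semicontinuous [KW, Proposition 4.9]. By [M1, Proposition 3.4(v) and Lemma 5.3],
$$N_z(p)=\inf_{W\ni p}\ \sup_{p'\in W}n_z(p'),\tag{5.1}$$
where $W$ runs over the open neighbourhoods of $p$ in $X\times Y$.

**Lemma 5.1.** *Let $J_1,\dots,J_m$ be ideals of $A\otimes B$ with product zero, and let $z_k\in J_k$. Then $\bigcap_k\{n_{z_k}>0\}=\emptyset$. Consequently, (Q1) implies (Q2) for $A\otimes B$.*

*Proof.* Suppose that all $n_{z_k}(x,y)$ are positive. The map
$$(P,Q)\mapsto\Phi(P,Q)=\ker\big(A\otimes B\to (A/P)\otimes (B/Q)\big)$$
is continuous from $\operatorname{Prim}(A)\times\operatorname{Prim}(B)$ to $\operatorname{Prim}(A\otimes B)$; see [M2, Proposition 2.1]. So the set $\{(P,Q):z_k\notin\Phi(P,Q)\}$ is open. It contains a pair with $P\supset I_x$ and $Q\supset H_y$, and hence an open rectangle $V_k\times V_k'$ around such a pair.

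Since $I_x$ and $H_y$ are primal, there are $P\in\bigcap V_k$ and $Q\in\bigcap V'_k$. The prime ideal $\Phi(P,Q)$ then contains no $J_k$, a contradiction.

Now assume (Q1), and suppose that all $N_{z_k}$ are positive at one point. They are then positive on a nonempty open set $W$. By (5.1), each open set $W\cap\{n_{z_k}>0\}$ is dense in $W$. These finitely many sets therefore intersect, contradicting the first assertion. ∎

Let $z=a\boxtimes b$ be an algebraic tensor, and fix $y$. By (2.1), $n_z(\cdot,y)$ is the supremum of countably many continuous functions $x\mapsto\|a(x)\boxtimes c\|$, with $c$ a matrix tuple. Thus
$$\{x:n_z(x,y)>s\}\text{ is a cozero set for every }s.\tag{5.2}$$

**Proof of (a).** For $z=a\boxtimes b$, put
$$g(x,y)=\inf_{V\ni x}\ \sup_{x'\in V}n_z(x',y),$$
where $V$ runs over the open neighbourhoods of $x$. This function is upper semicontinuous in $x$. By (5.2) and basic disconnectedness, the set
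$$\{x:g(x,y)>t\}=\bigcup_{s>t}\overline{\{x:n_z(x,y)>s\}}$$
is open. So $g$ is continuous in $x$.

By (2.1), $n_z(x,y)$ is the supremum of $\|c\boxtimes b(y)\|$ over matrix tuples $c\preceq a(x)$. These tuples are uniformly bounded. Since $B$ is cb-continuous, the functions $n_z(x,\cdot)$, for $x\in X$, are equicontinuous. The functions $g(x,\cdot)$ are then equicontinuous as well, so $g$ is jointly continuous.

As $n_z\le g\le N_z$, formula (5.1) gives $N_z=g$. Algebraic tensors are dense, so (Q1) holds. Lemma 5.1 gives (Q2).

**Proof of (b).** Here $Y$ is a point. If algebraic tensors $z_j$ converge to $z$, then
$$\{n_z>0\}=\bigcup_j\{n_{z_j}>\|z-z_j\|\}.$$
By (5.2), $\{n_z>0\}$ is a cozero set for every $z$.

Cozero sets $U,V$ in an F-space satisfy $\overline U\cap\overline V=\overline{U\cap V}$. Indeed, suppose that a cozero neighbourhood $W$ of $x$ misses $U\cap V$. Then $U\cap W$ and $V\cap W$ have disjoint closures, so $x\notin\overline U\cap\overline V$.

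Suppose that $J_1\cdots J_m=0$, and that there are $z_k\in J_k$ outside the Glimm ideal at $x$. By (5.1), $x$ lies in the closure of each cozero set $\{n_{z_k}>0\}$. These sets therefore have nonempty intersection, contradicting Lemma 5.1.

**Proof of (c).** The space $X$ is infinite and has a base of clopen sets. Choose disjoint nonempty clopen sets $V_1,V_2,\dots$. Their union has clopen closure, so after enlarging $V_1$ we may assume that it is dense.

The map $M\mapsto\overline{\bigcup_{n\in M}V_n}$ embeds the Boolean algebra of subsets of $\mathbb N$ into the clopen algebra of $X$. Stone duality gives a continuous surjection $\gamma:X\to\beta\mathbb N$.

The fibres of the $C(\beta\mathbb N)$-algebra $\ell^\infty(\mathcal O_2)$ are the Cuntz algebra $\mathcal O_2$ and its ultrapowers. All of these are simple [R, Proposition 6.2.6]. Put $A_X=\gamma^*\ell^\infty(\mathcal O_2)$. As in Section 3, $\operatorname{Prim}(A_X)\cong X$.

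Suppose that $A_X\otimes B$ is quasi-standard, and let $b$ be a $d$-tuple in $B$. Enumerate the rational $d$-tuples of contractive matrices as $(c^n)$. Every matrix algebra embeds in $\mathcal O_2$, so $(c^n)_n$ defines a tuple $a$ in $A_X$. Put $z=a\boxtimes b$.

On the nonempty open set $\gamma^{-1}(n)\times Y$, the function $n_z(x,y)=\|c^n\boxtimes b(y)\|$ is continuous. By (5.1), it equals $N_z$ there. Since $N_z$ is jointly continuous and $X$ is compact, the functions $N_z(x,\cdot)$ are equicontinuous. Hence the functions $y\mapsto\|c^n\boxtimes b(y)\|$ are equicontinuous. By density, $B$ is cb-continuous. ∎

## References

Numbering in [M1] and [M2] refers to the arXiv versions.

[AC] L. Accardi and C. Cecchini, *Conditional expectations in von Neumann algebras and a theorem of Takesaki*, J. Funct. Anal. 45 (1982).

[AS] R. J. Archbold and D. W. B. Somerset, *Quasi-standard C\*-algebras*, Math. Proc. Cambridge Philos. Soc. 107 (1990).

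[B1] E. Blanchard, *Déformations de C\*-algèbres de Hopf*, Bull. Soc. Math. France 124 (1996).

[B2] E. Blanchard, *Amalgamated free products of C\*-bundles*, Proc. Edinburgh Math. Soc. 52 (2009).

[H] S. J. Harris, *Ubiquity of counterexamples to the Smith–Ward problem*, arXiv:2607.11001.

[JP] M. Junge and G. Pisier, *Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$*, Geom. Funct. Anal. 5 (1995).

[Kan] E. Kaniuth, *Minimal primal ideal spaces and norms of inner derivations of tensor products of C\*-algebras*, Math. Proc. Cambridge Philos. Soc. 119 (1996).

[Kav] A. S. Kavruk, *On a non-commutative analogue of a classical result of Namioka and Phelps*, J. Funct. Anal. 269 (2015).

[K1] E. Kirchberg, *The Fubini theorem for exact C\*-algebras*, J. Operator Theory 10 (1983).

[K2] E. Kirchberg, *On subalgebras of the CAR-algebra*, J. Funct. Anal. 129 (1995).

[KW] E. Kirchberg and S. Wassermann, *Operations on continuous bundles of C\*-algebras*, Math. Ann. 303 (1995).

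[Ku] A. Kumjian, *On certain Cuntz–Pimsner algebras*, Pacific J. Math. 217 (2004).

[M1] D. McConnell, *Exact C\*-algebras and $C_0(X)$-structure*, arXiv:1402.3711.

[M2] D. McConnell, *The Glimm space of the minimal tensor product of C\*-algebras*, arXiv:1212.3971.

[Pa] V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.

[Pe] D. Petz, *A dual in von Neumann algebras with weights*, Quart. J. Math. Oxford 35 (1984).

[Pim] M. Pimsner, *A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by $\mathbb Z$*, Fields Inst. Commun. 12 (1997).

[Pis] G. Pisier, *Introduction to Operator Space Theory*, Cambridge University Press, 2003.

[R] M. Rørdam, *Classification of Nuclear, Simple C\*-Algebras*, Encyclopaedia Math. Sci. 126, Springer, 2002.

[Ta] M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.
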